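\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pa}{\operatorname{par}}

\begin{document}
\title{Asymptotically perfect covering codes\\ for insertions and deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of $q$-ary words of length $n$ is an $R$-insertion-covering code if every word of length $n+R$ contains one of them as a subsequence. It is an $R$-deletion-covering code if every word of length $n-R$ is a subsequence of one of them. Lenz, Rashtchian, Siegel and Yaakobi determined the minimum sizes of such codes up to a factor $O(R\log R)$.

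We determine both minimum sizes asymptotically. For all fixed $q\ge2$ and $R\ge1$ they are, respectively,
$$(1+o(1))\frac{R!\,q^{n+R}}{(q-1)^Rn^R}\qquad\text{and}\qquad(1+o(1))\frac{R!\,q^{n}}{(q-1)^Rn^R},$$
so the sphere-covering bounds are asymptotically attained. The proof loosely resembles the approach that Basit and Galvin used for the generalized Tuza conjecture: randomize a modular construction of Frankl--R\"odl type so that it applies to an arbitrary host, and then improve it locally.
\end{abstract}

\section{Introduction}

Let $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. A set $C\subseteq\Sigma^n$ is an {\em $R$-insertion-covering code} if every word in $\Sigma^{n+R}$ can be obtained from a member of $C$ by $R$ insertions. It is an {\em $R$-deletion-covering code} if every word in $\Sigma^{n-R}$ can be obtained from a member of $C$ by $R$ deletions. Write $K_I^q(n,R)$ and $K_D^q(n,R)$ for the minimum sizes of such codes. For fixed $q$ and $R$, counting the words that one codeword covers gives the {\em sphere-covering bounds}
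\begin{equation}\label{eq:sphere}
K_I^q(n,R)\ge(1-o(1))\frac{R!\,q^{n+R}}{(q-1)^Rn^R},\qquad
K_D^q(n,R)\ge(1-o(1))\frac{R!\,q^{n}}{(q-1)^Rn^R}
\end{equation}
(see \cite{lrsy}, or Appendix~\ref{app:lower}). The basic question is how much these bounds lose.

\begin{prob}\label{prob:main}
Determine $K_I^q(n,R)$ and $K_D^q(n,R)$ asymptotically, for fixed $q$ and $R$.
\end{prob}

Covering codes of this kind were used by Afrati et al.~\cite{afrati} to find similar strings under edit distance. Levenshtein~\cite{lev92} showed that the Varshamov--Tenengolts codes are perfect, which gives $K_D^2(n,1)\le2^n/(n+1)$. To our knowledge this is the only case in which Problem~\ref{prob:main} has been solved. The order of magnitude was found in all cases by Lenz, Rashtchian, Siegel and Yaakobi.

\begin{thm}[\cite{lrsy}]
For fixed $q$ and $R\ge2$, and large $n$, both bounds in \eqref{eq:sphere} are tight up to a factor $O(R\log R)$. For $R=1$ they are tight up to an absolute constant factor, and in particular $K_I^q(n,1)\le7q^{n+1}/((n+1)(q-1)+1)$.
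\end{thm}

Pikhurko, Verbitsky and Zhukovskii~\cite{pvz} replaced $7$ by $4.911$ in a different regime, where $n$ is large and $q\to\infty$. They did so by relating the problem to the Tur\'an systems of Pikhurko~\cite{pikhurko}; see \cite{gkpw} for a later improvement on those systems. Here we solve Problem~\ref{prob:main} for every alphabet and every radius.

\subsection{Notation and definitions}

A {\em run} of a word is a maximal interval of equal letters. We write $[L]=\{1,\dots,L\}$, and $1_I\in\F_2^L$ for the indicator vector of $I\subseteq[L]$.

A {\em graded digraph} $\Gamma$ is a finite digraph with a {\em parity} function $\pa:V(\Gamma)\to\F_2$ that takes different values at the two ends of each arc. The set of out-neighbors of $y$ is $N(y)$. In the example we need, the vertices are words, the arcs are single insertions (or single deletions), and $\pa$ is the parity of the length.

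The {\em Cartesian power} $\Gamma^L$ has vertex set $V(\Gamma)^L$. An arc of $\Gamma^L$ moves one coordinate along an arc of $\Gamma$ and fixes the others. We grade $\Gamma^L$ by the sum of the parities of the coordinates, so that $(\Gamma^K)^L=\Gamma^{KL}$. A vertex $x$ of $\Gamma^L$ is an {\em $R$-neighbor} of $y$ if it arises from $y$ by moving each of $R$ distinct coordinates along one arc.

A {\em coloring} of $\Gamma$ is any map $c$ from $V(\Gamma)$ to a finite set of colors. Thus $|c(N(y))|$ is the number of different colors on the out-neighbors of $y$.

\subsection{Results and organization}

Our main result is that \eqref{eq:sphere} is always tight.

\begin{thm}\label{thm:main}
For every $q\ge2$ and $R\ge1$, as $n\to\infty$,
\[
K_I^q(n,R)\sim\frac{R!\,q^{n+R}}{(q-1)^Rn^R}\qquad\text{and}\qquad K_D^q(n,R)\sim\frac{R!\,q^{n}}{(q-1)^Rn^R}.
\]
\end{thm}

\begin{remark}\label{rmk:once}
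It follows that an optimal code of either kind covers almost every word exactly once (see Appendix~\ref{app:lower}). Our codes are random, and we make no attempt to estimate the rate of convergence.
\end{remark}

Our construction has a parallel in the work of Basit and Galvin~\cite{bg}. The Tur\'an construction of Frankl and R\"odl~\cite{fr} splits a ground set into blocks $V_i$ and uses the weight $\sum_i i|A\cap V_i|$, whose change reveals the block in which $A$ was altered. Basit and Galvin randomize this construction, which turns it into a cover of an arbitrary hypergraph. They then make the cover smaller by inspecting which nearby edges are covered in some other way. We use similar weights for powers of an arbitrary graded digraph. The main new point is a local improvement step that can be repeated until almost nothing is wasted.

There are two sources of waste, which we treat separately. The first is present already for $R=1$: we need to color words so that the neighbors of a word receive almost every color about once.

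\begin{thm}\label{thm:rainbow}
For every $\varepsilon>0$ there are $K$ and $D_0$ such that the following holds for all $D\ge D_0$. If $\Gamma$ is a graded digraph with out-degrees at most $D$, then $\Gamma^K$ has a random coloring $c$, with at most $(1+\varepsilon)KD$ colors, such that
\[
\E|c(N(y))|\ge(1-\varepsilon)|N(y)|\qquad\text{for every vertex $y$ of $\Gamma^K$.}
\]
\end{thm}

The second source of waste is the distribution of the $R$ errors among the blocks. For a finite set $\A$ and two points of $\F_2^L\times\A^L$, say that $(w',a')$ {\em $R$-covers} $(w,a)$ if there is an $R$-set $I\subseteq[L]$ such that $w'=w+1_I$ and $a'$ agrees with $a$ outside $I$. Each point $R$-covers exactly $\binom LR|\A|^R$ points.

\begin{thm}\label{thm:outer}
Let $R\ge1$ and $\varepsilon>0$. For every sufficiently large $L$ there is a positive integer $P$ such that the following holds. If $|\A|=PQ$ for a prime $Q>L$, then there is a random set $\C\subseteq\F_2^L\times\A^L$ such that each point lies in $\C$ with probability $1/\big(\binom LR|\A|^R\big)$, and is $R$-covered by a member of $\C$ with probability at least $1-\varepsilon$.
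\end{thm}

Concatenating the two constructions gives a statement about arbitrary hosts.

\begin{thm}\label{thm:product}
For every $R\ge1$ and $\varepsilon>0$ there are $L$, $D_0$ and $\eta>0$ such that the following holds for all $D\ge D_0$. If $\Gamma$ is a graded digraph with out-degrees at most $D$, then there is a random set $C\subseteq V(\Gamma^L)$ with these properties.
\begin{enumerate}
\item Each vertex lies in $C$ with probability at most $(1+\varepsilon)R!/(LD)^R$.
\item If every coordinate of $y$ has out-degree at least $(1-\eta)D$, then $y$ has an $R$-neighbor in $C$ with probability at least $1-\varepsilon$.
\end{enumerate}
\end{thm}

Both conclusions hold vertex by vertex. This lets us apply them to words, which do not form a product space. To treat insertions and deletions together, fix $s\in\{-1,1\}$, and say that $x\in\Sigma^{n+sR}$ {\em covers} $y\in\Sigma^n$ if the shorter word is a subsequence of the longer. Put
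\begin{equation}\label{eq:V}
\theta=\begin{cases}q-1&\text{if }s=1,\\ 1-1/q&\text{if }s=-1,\end{cases}
\qquad\qquad V(n)=\frac{R!\,q^{n+sR}}{(\theta n)^R}.
\end{equation}

\begin{thm}\label{thm:partial}
For every $\varepsilon>0$ and all large $n$ there is a random set $C\subseteq\Sigma^{n+sR}$ with $\E|C|\le(1+\varepsilon)V(n)$ such that the expected number of words of $\Sigma^n$ not covered by $C$ is at most $2\varepsilon q^n$.
\end{thm}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:partial} by the recursion of Cooper, Ellis and Kahng~\cite{cek} and Krivelevich, Sudakov and Vu~\cite{ksv}, which was adapted to words in~\cite{lrsy}. Two other devices below are also borrowed. Combining the parities of blocks with their colors is the classical way to concatenate codes in the Hamming metric (see Phelps~\cite{phelps} and Kabatyanskii and Panchenko~\cite{kp}). Cutting a word at occurrences of a fixed pattern is standard for deletion codes (see, e.g., \cite{bgz}).

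\begin{remark}
Theorem~\ref{thm:product} also applies when $\Gamma$ is a power of a fixed $d$-regular bipartite graph $G$. With the recursion of Appendix~\ref{app:upper}, it shows that $G^n$ can be covered by $(1+o(1))R!\,|V(G)|^n/(dn)^R$ balls of radius $R$. The case $G=K_2$ is that of binary covering codes in the Hamming metric~\cite{chll}. That problem is not our subject, and we claim no priority for this consequence.
\end{remark}

\paragraph{Conventions}
The integers $q$ and $R$ are fixed throughout, and $f\sim g$ means that $f/g\to1$ as $n\to\infty$. Random choices are uniform and independent unless we say otherwise. We take $0^0=1$.

\paragraph{Outline}
Section~\ref{sec:tools} lists some standard facts about words. Section~\ref{sec:dissolve} contains the local improvement step, which is the core of the paper. Sections~\ref{sec:rainbow} and~\ref{sec:outer} prove Theorems~\ref{thm:rainbow} and~\ref{thm:outer}, and Section~\ref{sec:words} proves Theorems~\ref{thm:product} and~\ref{thm:partial}. Theorem~\ref{thm:main} is deduced in Appendix~\ref{app:main}.

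\section{Counting tools}\label{sec:tools}

We use the following well-known counts (see \cite{cs,lev66}, and also \cite{lrsy}).

\begin{prop}\label{prop:balls}
Let $x\in\Sigma^n$ have $r$ runs.
\begin{enumerate}
\item Exactly $\sum_{i=0}^R\binom{n+R}{i}(q-1)^i$ words of length $n+R$ contain $x$ as a subsequence.
\item The word $x$ has exactly $r$ distinct subsequences of length $n-1$, and at most $\binom{r+R-1}{R}$ of length $n-R$.
\end{enumerate}
\end{prop}

The number of runs in a random word of length $n$ is one more than a binomial variable with parameters $n-1$ and $1-1/q$. So Chebyshev's inequality gives the next fact.

\begin{prop}\label{prop:runs}
For all but $o(q^n)$ words in $\Sigma^n$, the number of runs differs from $(1-1/q)n$ by at most $n^{2/3}$.
\end{prop}

\section{Dissolving color classes}\label{sec:dissolve}

In this section we pass from $\Gamma$ to a bounded power of $\Gamma$, and save a proportion $\delta$ of the colors at a cost of order $\delta^2$.

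\begin{lemma}\label{lem:dissolve}
Let $0<\varepsilon,\delta\le1/2$, let $p\ge\delta^{-2}$ be a power of $2$, and let $M\ge8\delta^{-2}\varepsilon^{-p}$ be an integer. Let $\Gamma$ be a graded digraph with out-degrees at most $(1-\varepsilon)M$, and let $c:V(\Gamma)\to\Z_M$. Then $\Gamma^{p^3}$ has a random coloring $c'$ with $p^3(M-\lfloor\delta M\rfloor)$ colors such that every vertex $y=(y_b)$ satisfies
\[
\E|c'(N(y))|\ge\big(1-40\delta^2\varepsilon^{-4}\big)\sum_b|c(N(y_b))|.
\]
\end{lemma}

A color will consist of a header, built from modular weights, and a value, which is a sum of colors of coordinates. We abolish a proportion $\delta$ of the values. A vertex $z$ that had such a value must then find a color that is missing around all of its in-neighbors at once. Since $z$ may have any number of in-neighbors, this looks like too many conditions. We therefore let each sum omit a small class of coordinates, and design the headers so that only $p$ conditions remain.

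\subsection{The construction}

Let $F$ be the field of order $p$, which has characteristic $2$. Index the coordinates of $\Gamma^{p^3}$ by triples $b=(i,k,l)\in F^3$. We call $b$ a {\em block}, and $i$ its {\em class}.

For each block $b$ choose two random permutations $\pi_{b,0},\pi_{b,1}$ of $\Z_M$. For each $a\in V(\Gamma)$ fix a set $\Phi(a)\subseteq\Z_M\setminus c(N(a))$ of size $\lceil\varepsilon M\rceil$. Define
\[
c_b(a)=\pi_{b,\pa(a)}(c(a)),\qquad \Phi_b(a)=\pi_{b,\pa(a)+1}(\Phi(a)).
\]
Since arcs change parity,
\begin{equation}\label{eq:free}
c_b(a')\notin\Phi_b(a)\qquad\text{for all }a'\in N(a).
\end{equation}

\paragraph{Weights}
Choose random $s_0,s_1,s_2,t_0,t_1\in F$. For a vertex $x$ of $\Gamma^{p^3}$ define
\[
U(x)=\sum_b i\,\pa(x_b),\qquad S_d(x)=s_d+\sum_b i^dk\,\pa(x_b),\qquad T_d(x)=t_d+\sum_b i^dl\,\pa(x_b).
\]
The sums run over all $b=(i,k,l)$, with $d\in\{0,1,2\}$ for $S_d$ and $d\in\{0,1\}$ for $T_d$. If $x$ arises from $y$ by a move in the block $(i,k,l)$, then
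\begin{equation}\label{eq:move}
U(x)=U(y)+i,\qquad S_d(x)=S_d(y)+i^dk,\qquad T_d(x)=T_d(y)+i^dl.
\end{equation}
For $i,j\in F$ put $B_x(i,j)=S_2(x)+(i+j)S_1(x)+ijS_0(x)$. A move in the block $(i',k,l)$ adds $k(i'+i)(i'+j)$ to this quantity. Hence
\begin{equation}\label{eq:inv}
B_x(i,j)\text{ is unchanged by a move in class $i$ or in class $j$.}
\end{equation}
In the same way, $S_1+jS_0$ and $T_1+jT_0$ are unchanged by a move in class $j$.

\paragraph{Kept vertices}
Let $\lambda(x)=T_1(x)/T_0(x)$ if $T_0(x)T_1(x)\ne0$, and let $\lambda(x)=1$ otherwise. Put
\[
\gamma(x)=\sum_{b\text{ not in class }\lambda(x)}c_b(x_b)\in\Z_M.
\]
Fix $\Delta\subseteq\Z_M$ of size $\lfloor\delta M\rfloor$. The set of colors of $c'$ is $F^3\times(\Z_M\setminus\Delta)$, and we call the two parts of a color its {\em header} and its {\em value}. A vertex $x$ is {\em kept} if $\gamma(x)\notin\Delta$, and {\em dissolved} otherwise. A kept vertex receives the value $\gamma(x)$ and the header
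\begin{equation}\label{eq:kept}
\big(U(x),\ S_0(x)+S_1(x)/\lambda(x),\ S_2(x)+\lambda(x)S_1(x)\big).
\end{equation}

\paragraph{Dissolved vertices}
For every vertex $z$ choose a random $v=v(z)\in F\setminus\{0\}$. For $j\in F$ define
\[
b_j(z)=\Big(j+v,\ \frac{S_1(z)}{v},\ \frac{T_1(z)+jT_0(z)}{v}\Big),\qquad
\sigma_j(z)=\sum_{\substack{b\text{ not in class }j\\ b\ne b_j(z)}}c_b(z_b).
\]
The $p$ blocks $b_j(z)$ lie in different classes. Let $G(z)$ be the set of those $g\in\Z_M\setminus\Delta$ for which
\begin{equation}\label{eq:safe}
g-\sigma_j(z)\in\Phi_{b_j(z)}\big(z_{b_j(z)}\big)\qquad\text{for every }j\in F.
\end{equation}
Write $M'=M-|\Delta|$, $\rho=\lceil\varepsilon M\rceil/M$ and $\mu=M'\rho^p$. Call $z$ {\em rich} if $|G(z)|\ge\mu/2$. A dissolved vertex $z$ receives the header
\begin{equation}\label{eq:dissolved}
\big(U(z)+v,\ S_0(z),\ S_2(z)+vS_1(z)\big).
\end{equation}
Its value is a random element of $G(z)$ if $z$ is rich, and an arbitrary element of $\Z_M\setminus\Delta$ if not. This defines $c'$.

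\subsection{Proof of Lemma~\ref{lem:dissolve}}

Fix $y$. For each block $b$, select one vertex of $N(y_b)$ for each color in $c(N(y_b))$. Let $X$ be the set of the corresponding out-neighbors of $y$. Then $X$ is not random, and $|X|=\sum_b|c(N(y_b))|$. The block, and the class, of $x\in X$ are those in which $x$ differs from $y$.

Call $x\in X$, with block $(i,k,l)$, {\em regular} if none of
\[
T_0(x),\qquad T_1(x),\qquad T_1(x)+iT_0(x),\qquad S_1(x),\qquad S_1(y)+(i+v(x))k
\]
is zero. Each of these five elements is uniform in $F$, because of the random constants $s_1,t_0,t_1$. So
\begin{equation}\label{eq:regular}
\Pr(x\text{ is not regular})\le5/p\le5\delta^2.
\end{equation}
If $x$ is regular, then $T_1(x)=\lambda(x)T_0(x)$ and $\lambda(x)\ne i$.

\begin{claim}\label{clm:algebra}
Suppose that two distinct members of $X$ are both regular and rich, and have the same color under $c'$. Then both are dissolved, they have the same $v$, and their blocks agree in the first two entries.
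\end{claim}

\begin{proof}
Let $(h_0,h_1,h_2)$ be the common header, and put $i=h_0+U(y)$. Consider the equation
\begin{equation}\label{eq:read}
B_y(i,j)=h_2+ijh_1
\end{equation}
in the unknown $j\in F$. It is linear in $j$, with coefficient $\omega=S_1(y)+iS_0(y)+ih_1$. There are two ways in which a regular member of $X$ can have this header.

Suppose that $x$ is kept and has this header, and write $\lambda=\lambda(x)$. By \eqref{eq:move} the class of $x$ is $i$. By \eqref{eq:kept} and \eqref{eq:inv} we have $h_2+i\lambda h_1=B_x(i,\lambda)=B_y(i,\lambda)$, so $\lambda$ solves \eqref{eq:read}. Moreover,
\[
\omega=S_1(x)+iS_0(x)+ih_1=S_1(x)(1+i/\lambda)\ne0 .
\]
Substituting \eqref{eq:move} into $\lambda h_1=S_1(x)+\lambda S_0(x)$ and $0=T_1(x)+\lambda T_0(x)$ shows that the block of $x$ is
\begin{equation}\label{eq:block}
\Big(i,\ \frac{\lambda h_1+S_1(y)+\lambda S_0(y)}{i+\lambda},\ \frac{T_1(y)+\lambda T_0(y)}{i+\lambda}\Big).
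\end{equation}

Suppose that $z$ is dissolved and has this header, and let $(j,k,l)$ be its block. Then $i=j+v(z)$ and $h_1=S_0(y)+k$. By \eqref{eq:dissolved} and \eqref{eq:inv} we have $h_2+ijh_1=B_z(i,j)=B_y(i,j)$, so $j$ solves \eqref{eq:read}. Moreover, $\omega=S_1(y)+(j+v(z))k\ne0$.

In either case \eqref{eq:read} has a unique solution. We now go through the possibilities for the two vertices.

If both are kept, then they have the same $\lambda$, and so the same block $b$ by \eqref{eq:block}. This block is not in class $\lambda$, and their coordinates in it have different colors by the choice of $X$. So their values differ, a contradiction.

If $x$ is kept and $z$ is dissolved, with class $j$, then $\lambda(x)=j$ and $i+j=v(z)$. The quantities $S_1+jS_0$ and $T_1+jT_0$ are the same at $y$ and at $z$, and $h_1=S_0(z)$. So \eqref{eq:block} says that the block of $x$ is $b=b_j(z)$. The vertices $x$ and $z$ agree outside class $j$ and the block $b$, whence
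\[
\gamma(x)-\sigma_j(z)=c_b(x_b).
\]
But $x_b\in N(y_b)=N(z_b)$, so \eqref{eq:free} and \eqref{eq:safe} give $\gamma(x)\notin G(z)$. As $z$ is rich, its value lies in $G(z)$, and again we have a contradiction.

So both are dissolved. The header determines $j$ through \eqref{eq:read}, and then it determines $v=i+j$ and $k=h_1+S_0(y)$.
\end{proof}

\begin{claim}\label{clm:rich}
Each vertex $z$ fails to be rich with probability at most $\delta^2$.
\end{claim}

\begin{proof}
Condition on the constants $s_d,t_d$, on $v(z)$, and on the permutations $\pi_{b,\pa(z_b)}$. This fixes all $b_j(z)$ and $\sigma_j(z)$. The $p$ sets on the right of \eqref{eq:safe} remain independent random $\rho M$-subsets of $\Z_M$. Such a subset contains a given element with probability $\rho$, and two given elements with probability at most $\rho^2$. Hence $|G(z)|$ has mean $\mu$ and variance at most $\mu$. Chebyshev's inequality bounds the probability in question by $4/\mu$, and $\mu\ge M\varepsilon^p/2\ge4\delta^{-2}$.
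\end{proof}

\begin{claim}\label{clm:pair}
Let $z,z'\in X$ be distinct, with blocks $(j_0,k,l)$ and $(j_0,k,l')$. The probability that both are regular and rich and $c'(z)=c'(z')$ is at most $8\delta^2/((p-1)M'\rho^4)$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:algebra}, the event requires that $v(z)=v(z')$ and that both vertices are dissolved. We expose the random choices in four stages.

First expose the constants $s_d,t_d$ and the elements $v(z),v(z')$. The last two agree with probability $1/(p-1)$. Assume that both equal $v$, and that $z$ and $z'$ are regular.

Second, expose $\pi_{b,\pa(y_b)}$ for every block $b$, and then the remaining permutations of the blocks in class $j_0$. By regularity, $\gamma(z)$ is a known constant plus $c_b(z_b)$, where $b$ is the block of $z$, and similarly for $z'$. These two terms are values of independent permutations, or values of one permutation at two different points. So both vertices are dissolved with probability at most $|\Delta|^2/(M(M-1))\le2\delta^2$. All of the sums $\sigma_j(z)$ and $\sigma_j(z')$ are now known.

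Third, expose the permutations $\pi_{b,\pa(y_b)+1}$ for $b$ outside class $j_0$. Fix $g\in\Z_M\setminus\Delta$ and $j\notin\{j_0,j_0+v\}$. The conditions with index $j$ in \eqref{eq:safe}, for $z$ and for $z'$, concern blocks of class $j+v\ne j_0$, where both vertices agree with $y$.
\begin{itemize}
\item If $l\ne l'$, the third entries of $b_j(z)$ and $b_j(z')$ differ by $(j_0+j)(l+l')/v\ne0$. So the two conditions involve independent random sets.
\item If $l=l'$, then $b_j(z)=b_j(z')$. The common block of $z$ and $z'$ occurs in the sum $\sigma_j$, so $\sigma_j(z)\ne\sigma_j(z')$. The two conditions ask one random set to contain two different elements.
\end{itemize}
In both cases the two conditions hold with probability at most $\rho^2$. Different $j$ involve different classes, and are therefore independent. So the conditional expectation of $|G(z)\cap G(z')|$ is at most $M'\rho^{2p-4}$.

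Finally, if $z$ and $z'$ are dissolved and rich, they choose the same value with probability at most $4|G(z)\cap G(z')|/\mu^2$. Altogether, the probability in the claim is at most
\[
\frac1{p-1}\cdot2\delta^2\cdot\frac{4M'\rho^{2p-4}}{\mu^2}=\frac{8\delta^2}{(p-1)M'\rho^4}.\qedhere
\]
\end{proof}

Discard the members of $X$ that are not regular or not rich. Then discard every remaining member that shares its color with another remaining member. For a given $z\in X$, at most $pM$ members of $X$ have a block that agrees with that of $z$ in the first two entries. By \eqref{eq:regular} and the three claims, $z$ is discarded with probability at most
\[
5\delta^2+\delta^2+\frac{8\delta^2pM}{(p-1)M'\rho^4}\le6\delta^2+\frac{32\delta^2}{\varepsilon^4}\le\frac{40\delta^2}{\varepsilon^4}.
\]
The surviving members have distinct colors, which proves the lemma.\qed

\section{Proof of Theorem~\ref{thm:rainbow}}\label{sec:rainbow}

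We must color a bounded power of $\Gamma$ with barely more colors than the degree bound, keeping most colors in each neighborhood distinct. We begin with far too many colors and apply Lemma~\ref{lem:dissolve} repeatedly. It is enough to prove the theorem with $3\varepsilon$ in place of $\varepsilon$, for $\varepsilon\le1/2$.

Put $t^*=\lceil(2/\delta)\ln(1/\varepsilon)\rceil$, where $\delta\le1/2$ is so small that $40t^*\delta^2\varepsilon^{-4}\le\varepsilon$. Let $p\ge\delta^{-2}$ be a power of $2$, and let $D_0=8\delta^{-2}\varepsilon^{-p}$. For $D\ge D_0$ and $0\le t\le t^*$ define
\[
m_t=\max\{(1-\delta/2)^t/\varepsilon,\ 1+2\varepsilon\},\qquad M_t=\lceil m_tp^{3t}D\rceil .
\]
We show by induction that $\Gamma^{p^{3t}}$ has a random coloring $c_t$ with $M_t$ colors, not necessarily all used, such that for all $y$
\begin{equation}\label{eq:induct}
\E|c_t(N(y))|\ge\big(1-\varepsilon-40t\delta^2\varepsilon^{-4}\big)|N(y)|.
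\end{equation}

For $t=0$, color the vertices independently at random. A member of $N(y)$ shares its color with another one with probability at most $D/M_0\le\varepsilon$.

Given $c_t$, note that the out-degrees in $\Gamma^{p^{3t}}$ are at most $p^{3t}D\le M_t/(1+2\varepsilon)\le(1-\varepsilon)M_t$. So Lemma~\ref{lem:dissolve} applies to each outcome of $c_t$. Taking expectations, and using $|N(y)|=\sum_b|N(y_b)|$, we obtain \eqref{eq:induct} for $t+1$. Since $\delta D\ge4$, the number of colors is at most
\[
p^3\big((1-\delta)m_tp^{3t}D+2\big)\le(1-\delta/2)m_tp^{3t+3}D\le M_{t+1}.
\]

Finally, $m_{t^*}=1+2\varepsilon$. With $K=p^{3t^*}$, the coloring $c_{t^*}$ has at most $(1+3\varepsilon)KD$ colors, and the factor in \eqref{eq:induct} is at least $1-2\varepsilon$.\qed

\section{Proof of Theorem~\ref{thm:outer}}\label{sec:outer}

Here we need a set of exactly the sphere-covering density that $R$-covers almost all of $\F_2^L\times\A^L$. Each $w\in\F_2^L$ will be served by about $p$ parity vectors, each of which covers a hyperplane over $\F_p$. Unrelated hyperplanes would leave a proportion near $1/e$ uncovered. We instead choose the hyperplanes first, from a common pencil, and fit the code to them afterwards.

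Choose a prime $p$, and then any $L$, so large that $N=\binom LR\ge p$ and
\begin{equation}\label{eq:pL}
\frac1p+\frac1{\sqrt p}+\frac{p^2R^2}{L}+\frac2{p-1}\le\varepsilon .
\end{equation}
Let $W=\F_p^N$ and $P=|W|$. Identify $\A$ with $W\times\F_Q$, and write a point of $\F_2^L\times\A^L$ as $(w,u,z)$ with $u\in W^L$ and $z\in\F_Q^L$. An affine map $W^L\to\F_p$ {\em ignores} $I\subseteq[L]$ if it does not depend on the $u_i$ with $i\in I$.

\paragraph{The construction}
Declare each element of $\F_2^L$ a {\em source} with probability $p/N$. For $w\in\F_2^L$, let $\mathcal I(w)$ be the family of $R$-sets $I$ for which $w+1_I$ is a source. If the members of $\mathcal I(w)$ are pairwise disjoint, put $\tau(w)=\min\{|\mathcal I(w)|,p\}$. Otherwise put $\tau(w)=0$. List $\tau(w)$ members of $\mathcal I(w)$ as $I_j(w)$, for $0\le j<\tau(w)$.

For each $w$ choose a random affine map $\beta_w:W^L\to\F_p$. Then choose an affine map $\alpha_w$ at random, subject to the condition that $\alpha_w+j\beta_w$ ignores $I_j(w)$ for each $j<\tau(w)$. The condition prescribes the coefficients of $\alpha_w$ on the disjoint sets $I_j(w)$, and leaves its other coefficients and its constant term free. On $I_{j'}(w)$ the coefficients of $\alpha_w+j\beta_w$ are those of $(j-j')\beta_w$. Thus $\alpha_w+j\beta_w$ is uniform among the affine maps that ignore $I_j(w)$.

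To each source $w'$ we attach $RN+1$ affine maps. There is one map $f_{w',I}$ for each $R$-set $I$. With $w=w'+1_I$, it is $\alpha_w+j\beta_w$ if $I=I_j(w)$ for some $j<\tau(w)$, and a new random affine map otherwise. The other $RN+1-N$ maps are new random affine maps. Different sets $I$ give different $w$, so the maps attached to a given source are independent once the set of sources is fixed.

Choose random $r_0,\dots,r_{R-1}\in\F_Q$. Let $\C$ consist of the points $(w',u,z)$ such that $w'$ is a source, all maps attached to $w'$ vanish at $u$, and
\begin{equation}\label{eq:rs}
\sum_{i=1}^Li^dz_i=r_d\qquad(0\le d<R).
\end{equation}
Every attached map has a uniform constant term. So each point lies in $\C$ with probability
\[
\frac pN\cdot p^{-RN-1}\cdot Q^{-R}=\frac1{N|\A|^R}.
\]

\paragraph{Covering a point}
Fix $(w,u,z)$. The number $|\mathcal I(w)|$ has mean $p$ and variance at most $p$. A given $R$-set meets at most $NR^2/L$ of the $R$-sets, so two members of $\mathcal I(w)$ intersect with probability at most $p^2R^2/L$. Therefore
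\[
\E\,\tau(w)/p\ge1-1/\sqrt p-p^2R^2/L .
\]
Given the sources, the pair $(\alpha_w(u),\beta_w(u))$ is uniform in $\F_p^2$. So with probability at least $(1-1/p)\tau(w)/p$ there is a $j<\tau(w)$ with $\alpha_w(u)+j\beta_w(u)=0$.

Condition on the sources and on $\alpha_w,\beta_w$, and suppose that such a $j$ exists. Put $I=I_j(w)$ and $w'=w+1_I$. The map $f_{w',I}$ vanishes at $u$, and continues to vanish when we change the coordinates in $I$.

The other $RN$ maps attached to $w'$ are independent of $(\alpha_w,\beta_w)$. Restrict their linear parts to $W^I$, a space of dimension $RN$. For $I'\ne I$ the set $I\setminus I'$ is nonempty, so the restriction of $f_{w',I'}$ is uniform on a subspace of dimension at least $N$. The remaining restrictions are uniform on the whole dual space. Expose them one at a time, starting with the $N-1$ maps $f_{w',I'}$. The probability that one of them lies in the span of the earlier ones is at most
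\[
\sum_{t=0}^{N-2}p^{t-N}+\sum_{t=N-1}^{RN-1}p^{t-RN}\le\frac2{p-1}.
\]
If they are linearly independent, we can change $u$ on $I$ so that all maps attached to $w'$ vanish. We can also change $z$ on $I$ so that \eqref{eq:rs} holds, because $Q>L$ makes the relevant Vandermonde matrix invertible. This gives a member of $\C$ that $R$-covers $(w,u,z)$. By \eqref{eq:pL}, the total probability of failure is at most $\varepsilon$.\qed

\section{Proofs of Theorems~\ref{thm:product} and~\ref{thm:partial}}\label{sec:words}

We first combine the two constructions for an arbitrary graded digraph, and then specialize to words. We may assume that $\varepsilon<1$.

\subsection{Covers for Cartesian powers}

Put $\eta=\varepsilon/(5R)$, and apply Theorems~\ref{thm:rainbow} and~\ref{thm:outer} with $\eta$ in place of $\varepsilon$. The first gives $K$ and a random coloring $c$ of $\Gamma^K$. In the second, take a length $J$ so large that $\binom JR\ge J^R/((1+\varepsilon)R!)$, and let $P$ be the resulting integer. We prove Theorem~\ref{thm:product} with $L=JK$.

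For large $D$, the prime number theorem provides a prime $Q>J$ with
\[
(1+\eta)KD\le PQ\le(1+2\eta)KD .
\]
Let $|\A|=PQ$, regard $c$ as taking values in $\A$, and let $\C\subseteq\F_2^J\times\A^J$ be given by Theorem~\ref{thm:outer}. Choose random permutations $\pi_{i,e}$ of $\A$, for $i\in[J]$ and $e\in\F_2$. Write a vertex of $\Gamma^L$ as $x=(x_1,\dots,x_J)$ with $x_i\in V(\Gamma^K)$, and define
\[
\varphi(x)=\Big(\big(\pa(x_i)\big)_{i\in[J]},\ \big(\pi_{i,\pa(x_i)}(c(x_i))\big)_{i\in[J]}\Big),\qquad C=\varphi^{-1}(\C).
\]
Since $\C$ is independent of $\varphi$, each vertex lies in $C$ with probability
\[
\frac1{\binom JR|\A|^R}\le\frac{(1+\varepsilon)R!}{(LD)^R}.
\]

Now let $y=(y_1,\dots,y_J)$ be as in the second assertion, so that $\E|c(N(y_i))|\ge(1-\eta)^2KD$ for each $i$. Write $\varphi(y)=(w,a)$. Whatever $c$ is, the permutations $\pi_{i,w_i}$ make $a$ uniform in $\A^J$. So the pair $(\C,a)$ is independent of $c$ and the permutations $\pi_{i,w_i+1}$.

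Condition on $(\C,a)$. With probability at least $1-\eta$, some $(w+1_I,a')\in\C$ $R$-covers $(w,a)$; fix one such point. For $i\in I$, the probability that $a'_i\notin\pi_{i,w_i+1}(c(N(y_i)))$ is
\[
1-\frac{\E|c(N(y_i))|}{|\A|}\le1-\frac{(1-\eta)^2}{1+2\eta}\le4\eta .
\]
If this happens for no $i\in I$, we can move each $y_i$, $i\in I$, along one arc to obtain an $R$-neighbor $x$ of $y$ with $\varphi(x)=(w+1_I,a')$. The probability of failure is at most $\eta+4R\eta\le\varepsilon$. This proves Theorem~\ref{thm:product}.\qed

\subsection{Covers for words}

Let $L$ and $\eta$ be given by Theorem~\ref{thm:product}, let $n$ be large, and put
\[
\ell=\lfloor n/L\rfloor,\qquad m=\lceil\sqrt n\,\rceil,\qquad h=\lceil\tfrac14\log_qn\rceil,\qquad D=\lceil(1+\eta/2)\theta n/L\rceil .
\]

The vertices of $\Gamma$ are the words of length at most $2n$, graded by the parity of the length. There is an arc from $uvu'$ to $uv'u'$ whenever $|u|=|u'|=3m$ and $v'$ arises from $v$ by one insertion (if $s=1$) or one deletion (if $s=-1$). We then remove all arcs leaving any vertex of out-degree greater than $D$.

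\paragraph{Cutting a word}
Call a position $t$ of a word $x$ {\em marked} if the letters in positions $t+1,\dots,t+h$ are all $0$. Suppose that the length of $x$ is within $R$ of $n$. For $1\le i<L$, let $t_i(x)$ be the first marked position in $[i\ell,i\ell+m]$, or $i\ell$ if there is none. Cutting $x$ after each of these positions gives $L$ pieces, which form a vertex $\psi(x)$ of $\Gamma^L$.

Call $y\in\Sigma^n$ {\em typical} if
\begin{enumerate}
\item for each $1\le i<L$, no position in $[i\ell-R,i\ell+R]$ is marked, but some position in $(i\ell+R,i\ell+m-R]$ is marked; and
\item for each $1\le i\le L$, the number of runs of the subword in positions $(i-1)\ell+1,\dots,i\ell$ is within $n^{2/3}$ of $(1-1/q)\ell$.
\end{enumerate}
For a random word and a given $i$, the first condition fails with probability at most
\[
(2R+1)q^{-h}+(1-q^{-h})^{\lfloor(m-2R)/h\rfloor}=o(1),
\]
since $n^{1/4}\le q^h\le qn^{1/4}$. Together with Proposition~\ref{prop:runs}, this shows that all but $o(q^n)$ words are typical.

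Let $y$ be typical, and remove the first and last $3m$ letters from one of its pieces. What remains has length $\ell+O(m)$ and has $(1-1/q)\ell+O(n^{2/3})$ runs. By Proposition~\ref{prop:balls} with $R=1$, the piece had $(1+o(1))\theta n/L$ out-neighbors before any arcs were removed. So it kept its arcs, and its out-degree lies between $(1-\eta)D$ and $D$.

\begin{claim}\label{clm:cut}
Let $y$ be typical, let $(x^1,\dots,x^L)$ be an $R$-neighbor of $\psi(y)$, and let $x$ be the concatenation $x^1\cdots x^L$. Then $x$ covers $y$, and $\psi(x)=(x^1,\dots,x^L)$.
\end{claim}

\begin{proof}
The word $x$ arises from $y$ by $R$ insertions if $s=1$, and by $R$ deletions if $s=-1$, so it covers $y$.

Fix $i<L$, and write the length of $x^1\cdots x^i$ as $t'=t_i(y)+d$, where $|d|\le R$. No arc changes the first or last $3m$ letters of a piece. So for $|r|\le2m$, the position $t'+r$ is marked in $x$ exactly when $t_i(y)+r$ is marked in $y$. By the first condition of typicality, $t'$ is marked in $x$ and lies in $[i\ell,i\ell+m]$. A position $t\in[i\ell,t')$ of $x$ corresponds to the position $t-d\in[i\ell-R,t_i(y))$ of $y$, which is not marked. Hence $t_i(x)=t'$.
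\end{proof}

Let $C^*\subseteq V(\Gamma^L)$ be the random set given by Theorem~\ref{thm:product}, and put
\[
C=\{x\in\Sigma^{n+sR}:\psi(x)\in C^*\}.
\]
Since $LD\ge\theta n$, we have $\E|C|\le(1+\varepsilon)V(n)$. By Claim~\ref{clm:cut}, each typical word is covered by $C$ with probability at least $1-\varepsilon$. So the expected number of uncovered words is at most $(\varepsilon+o(1))q^n$. This proves Theorem~\ref{thm:partial}.\qed

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix $s\in\{-1,1\}$. For $n\ge R$, let $k(n)$ be the minimum size of a subset of $\Sigma^{n+sR}$ that covers every word of $\Sigma^n$. Then $K_I^q(n,R)=k(n+R)$ when $s=-1$, and $K_D^q(n,R)=k(n-R)$ when $s=1$. By \eqref{eq:V}, both parts of the theorem say that $\kappa(n)=k(n)/V(n)$ tends to $1$.

\subsection{The lower bound}\label{app:lower}

If $s=-1$, then by Proposition~\ref{prop:balls} each codeword covers
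\[
(1+o(1))\frac{((q-1)n)^R}{R!}=(1+o(1))\frac{q^n}{V(n)}
\]
words of $\Sigma^n$.

If $s=1$, we count only the words of $\Sigma^n$ with at most $(1-1/q)n+n^{2/3}$ runs. By Proposition~\ref{prop:runs} there are $(1-o(1))q^n$ of them. An insertion creates at most two runs, so a codeword that covers one of these words has at most $(1-1/q+o(1))n$ runs. By Proposition~\ref{prop:balls} it covers at most
\[
(1+o(1))\frac{((1-1/q)n)^R}{R!}=(1+o(1))\frac{q^n}{V(n)}
\]
words.

In both cases $\kappa(n)\ge1-o(1)$. The same count shows that a covering code of size $(1+o(1))V(n)$ covers only $o(q^n)$ words more than once, as stated in Remark~\ref{rmk:once}.

\subsection{The upper bound}\label{app:upper}

Let $0<\alpha<1/4$ and $\varepsilon=\alpha^{R+1}/2$. For large $n$ put $n_2=\lceil\alpha n\rceil$ and $n_1=n-n_2$, so that $R\le n_2<n$ and $n_1\ge(1-2\alpha)n$. Let $C_1$ be the random set given by Theorem~\ref{thm:partial} for the length $n_1$, and let $Y\subseteq\Sigma^{n_1}$ be the set of words that it does not cover. Let $C_2$ be a smallest set covering $\Sigma^{n_2}$. Then the set of concatenations
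\[
\big(C_1\times\Sigma^{n_2}\big)\cup\big(Y\times C_2\big)\subseteq\Sigma^{n+sR}
\]
covers $\Sigma^n$. Indeed, a word whose first $n_1$ letters form a member of $Y$ is covered by the second part, and every other word is covered by the first. Taking expectations,
\[
k(n)\le(1+\varepsilon)V(n_1)q^{n_2}+2\varepsilon q^{n_1}k(n_2).
\]
Divide by $V(n)$, and put $A=(1+\alpha)(1-2\alpha)^{-R}$. For all $n$ beyond some $n_0$ we obtain
\[
\kappa(n)\le(1+\varepsilon)\Big(\frac n{n_1}\Big)^R+2\varepsilon\Big(\frac n{n_2}\Big)^R\kappa(n_2)\le A+\alpha\,\kappa(n_2).
\]
By induction, $\kappa(n)$ never exceeds the larger of $A/(1-\alpha)$ and $\max_{R\le n'\le n_0}\kappa(n')$. So $\kappa^*=\limsup\kappa(n)$ is finite, and it satisfies $\kappa^*\le A+\alpha\kappa^*$. Hence $\kappa^*\le A/(1-\alpha)$, and letting $\alpha\to0$ gives $\kappa^*\le1$.\qed

\end{document}
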